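# The exact range of well-posedness for the Poisson problem in open sets with Ahlfors regular boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barton, Mayboroda and Pacati proved that the Poisson problem for a real elliptic operator is well posed in weighted Sobolev spaces when the smoothness and integrability parameters lie in a certain polygon. Their domains have Ahlfors regular boundary and satisfy quantitative connectivity conditions. We determine the exact range of parameters, in terms of the $L^q$ dimensions of elliptic measure. It contains their polygon and can be strictly larger. We also remove the connectivity conditions in codimension one, and prove their conjecture that the weak local John condition suffices in codimension less than one.

## 1. Introduction

### Setting

Let $n\ge2$ and $0<d<n$. Let $\Omega\subset\mathbb R^n$ be a nonempty open set with unbounded complement. We assume that $\Gamma=\partial\Omega$ is $d$-Ahlfors regular: the measure $\sigma=\mathcal H^d|_\Gamma$ satisfies $\sigma(B(\xi,r))\approx r^d$ for $\xi\in\Gamma$ and $0<r\le\operatorname{diam}\Gamma$. Put
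$$\delta=\operatorname{dist}(\cdot,\Gamma),\qquad w=\delta^{d+1-n}.$$
Let $L=-\operatorname{div}A\nabla$, where $A$ is real and measurable, $Az\cdot z\ge\lambda w|z|^2$ and $|A|\le\Lambda w$. Let $L^*=-\operatorname{div}A^T\nabla$.

We write $\langle f\rangle_E$ for the Lebesgue mean of $f$ over $E$, and $p'$ for the conjugate exponent. Let $p_L^+>2$ be the exponent in Meyers's interior estimate. Thus, if $2\le\beta<p_L^+$, $4B\subset\Omega$ and $Lu=-\operatorname{div}(wH)$ in $2B$, then
$$\langle|\nabla u|^\beta\rangle_B^{1/\beta}\lesssim\langle|\nabla u|^2\rangle_{2B}^{1/2}+\langle|H|^\beta\rangle_{2B}^{1/\beta}.$$
As in [BMP1], fix $\beta$ with $(p^+_{L^*})'<\beta<p_L^+$, and define $Y^p_s=Y^{p,\beta}_s$ by
$$\|F\|_{Y^p_s}=\Big\|\,\delta(x)^{1-s}\langle|F|^\beta\rangle_{B(x,\delta(x)/2)}^{1/\beta}\Big\|_{L^p(\Omega,\,\delta^{d-n}dx)},\qquad 0<p\le\infty.$$
We write $\operatorname{Tr}u=0$ if $r^{-n}\int_{B(\xi,r)\cap\Omega}|u|\to0$ as $r\to0$ for $\sigma$-a.e. $\xi$. The Poisson problem of [BMP1] is
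$$Lu=-\operatorname{div}(wH)\ \text{ in }\Omega,\qquad \operatorname{Tr}u=0,\qquad \nabla u\in Y^p_s. \tag{1.1}$$

The set $\Omega$ is *weak local John* if there is $c>0$ with the following property. For each $x\in\Omega$ there is a set $E_x\subset\Gamma$ with $\sigma(E_x)\ge c\delta(x)^d$, and from each point of $E_x$ there is a path $\Theta$ to $x$, parametrized by arclength, with $\delta(\Theta(t))\ge ct$.

### Previous results

The best known result in this generality is due to Barton, Mayboroda and Pacati [BMP1, Theorem 1.5]. They assume that $\Omega$ is connected, that it is weak local John if $d=n-1$, and that it has interior corkscrews and Harnack chains if $d>n-1$. They prove that (1.1) is well posed in the pentagon
$$\frac{1-\mathfrak a^*}{p}<s<1-\frac{1-\mathfrak a}{p'}\quad(p\ge1),\qquad \frac dp+1-d-\mathfrak a^*<s<1\quad(p<1). \tag{1.2}$$
Here $\mathfrak a\ge\max(\alpha,1-d)$ and $\mathfrak a^*\ge\max(\alpha^*,1-d)$, where $\alpha,\alpha^*$ are boundary Hölder exponents of $L,L^*$. They obtain a larger polygon if an $L^q$ Dirichlet problem is solvable [BMP1, Theorem 1.17].

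They conjecture that the weak local John condition suffices when $d>n-1$ [BMP1, Remarks 1.13 and 3.5]. Their sequel [BMP2], of October 2026, adds Besov boundary data. It has the same hypotheses and ranges, and it repeats the conjecture.

For Lipschitz domains see [JK, BM]; there Shen [Sh] characterized the unweighted estimate by reverse Hölder inequalities for gradients. Without connectivity assumptions, Seo [Se] gave sufficient conditions for weighted estimates for the Laplacian, and Hara [Ha] treated Hölder solvability for admissible weights. The papers [MPT, Ma] treat the endpoint of smoothness zero, with data in tent spaces.

### New results

Let $\omega^x=\omega_L^x$ be elliptic measure, which we construct in this generality in Section 3. Let $\mathbb D_k$ be the family of dyadic cubes of side $2^k$. For $1<q\le\infty$, the *uniform $L^q$ dimension* $D_q(L)$ is the supremum of those $t\ge0$ for which
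$$\big\|(\omega^x(I))_{I\in\mathbb D_k}\big\|_{\ell^q}\le C_t\big(2^k/\delta(x)\big)^{t/q'}\qquad\text{for all }x\in\Omega,\ k\in\mathbb Z.$$
We shall see that $0\le D_q(L)\le d$. Let $\mathcal R(L)$ be the set of pairs $(s,p)$ such that
$$\frac{d-D_{p'}(L)}{p}<s<1-\frac{d-D_p(L^*)}{p'}\quad(1\le p\le\infty),\qquad \frac dp-D_\infty(L)<s<1\quad(0<p<1). \tag{1.3}$$
A fraction with denominator $\infty$ is read as $0$.

Put $\widetilde\nabla u=(\nabla u,u/\delta)$, and define
$$X^p_s=\{u\in W^{1,\beta}_{\rm loc}(\Omega):\widetilde\nabla u\in Y^p_s\},\qquad W_0=\{u\in W^{1,2}_{\rm loc}(\Omega):\widetilde\nabla u\in L^2(w)\}.$$
For $\Phi=(H,F):\Omega\to\mathbb R^n\times\mathbb R$, consider the equation
$$Lu=-\operatorname{div}(wH)+wF/\delta. \tag{1.4}$$
If $\Phi\in L^2(w)$, it has a unique solution $u_\Phi\in W_0$, the *energy solution* (Section 2). We call bounded data with compact support in $\Omega$ *test data*.

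**Theorem 1.** *Let $0<p\le\infty$ and $0<s<1$. With no further assumption on $\Omega$, the following are equivalent.*

*(a) $(s,p)\in\mathcal R(L)$.*

*(b) For every $\Phi\in Y^p_s$, equation (1.4) has a unique solution $u\in X^p_s$. It satisfies $\|\widetilde\nabla u\|_{Y^p_s}\le C\|\Phi\|_{Y^p_s}$, and it equals $u_\Phi$ if $\Phi\in L^2(w)$.*

*(c) $\|\widetilde\nabla u_\Phi\|_{Y^p_s}\le C\|\Phi\|_{Y^p_s}$ for all test data $\Phi$.*

**Theorem 2.** *Assume that $d\le n-1$, or that $\Omega$ is weak local John. Let $0<p\le\infty$ and $\max(0,d/p-d)<s<1$. The following are equivalent.*

*(a) $(s,p)\in\mathcal R(L)$.*

*(b′) For every $H\in Y^p_s$, problem (1.1) has a unique solution $u$. It satisfies $\|\nabla u\|_{Y^p_s}\le C\|H\|_{Y^p_s}$, and it equals $u_{(H,0)}$ if $H\in L^2(w)$.*

*(c′) $\|\nabla u_{(H,0)}\|_{Y^p_s}\le C\|H\|_{Y^p_s}$ for all test data $H$.*

Every pair in $\mathcal R(L)$ satisfies the restriction on $s$ in Theorem 2. Property (b′) is the "compatible well-posedness" that [BMP1] establishes in its polygons. We make no claim about solution operators that disagree with the energy solution.

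**Corollary 3.** *Put $\mathfrak a^*=1-d+D_\infty(L)$ and $\mathfrak a=1-d+D_\infty(L^*)$.*

*(i) We have $\max(\alpha,1-d)\le\mathfrak a\le1$ and $\max(\alpha^*,1-d)\le\mathfrak a^*\le1$, where $\alpha,\alpha^*>0$ are boundary Hölder exponents. The set $\mathcal R(L)$ contains the pentagon (1.2).*

*(ii) If the $L^q$ Dirichlet problem for $L$ is solvable, then $D_{q'}(L)=d$ and $\mathfrak a^*\ge1-d+d/q$. The analogous statement holds for $L^*$. In these cases $\mathcal R(L)$ contains the polygons of [BMP1, Theorem 1.17], with their parameters $\mathfrak b,\mathfrak b^*$ equal to $\mathfrak a,\mathfrak a^*$.*

These results improve [BMP1] in three ways.

1. The range is necessary as well as sufficient, for each individual operator and domain. Example A gives a range with curved sides that is strictly larger than the range of [BMP1].
2. For $d=n-1$, both main theorems of [BMP1] hold without the weak local John condition.
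3. For $d>n-1$, the conjecture is true. Example B shows that the John condition cannot simply be deleted from Theorem 2 in this case. Theorem 1 shows that it can be deleted if the boundary condition is read as $u\in X^p_s$.

As a special case, let $d=n-1$ and $2<p<p_L^+$, and take $\beta=p$ and $s=1/p'$. Then energy solutions satisfy $\|\nabla u\|_{L^p}\lesssim\|H\|_{L^p}$ if and only if $D_p(L^*)>n-p'$.

The proof reduces the problem to the boundedness of one nonnegative matrix indexed by Whitney cubes, and then computes the decay of its blocks. Several tools are adapted from earlier work. Weighted Hardy inequalities without accessibility assumptions are due to Lehrbäck [Le], and the operators with weight $w$ come from [DFM]. The logarithmic test function in Lemma 7 is Moser's. The comparison of Green functions with elliptic measure follows [CFMS] and [BMP1]. The conjugation by a weight in Section 5 is Agmon's method [Ag].

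## 2. Whitney cubes, Hardy inequalities and traces

A *boundary ball* is an open ball centered on $\Gamma$. Functions on $\Omega$ are extended by zero. Since $\mathbb R^n\setminus\Omega$ is unbounded, we have $\operatorname{diam}\Omega=\operatorname{diam}\Gamma$.

Partition $\Omega$ into a family $\mathcal W$ of dyadic cubes with
$$20\operatorname{diam}Q<\operatorname{dist}(Q,\Gamma)\le41\operatorname{diam}Q.$$
Let $\ell_Q$ and $x_Q$ be the side and center of $Q$, and let $\mathcal W_k=\mathcal W\cap\mathbb D_k$. Let $\xi_Q\in\Gamma$ be a point nearest to $Q$, and put $B_Q=B(\xi_Q,50\operatorname{diam}Q)\supset8Q$. We have $16Q\subset\Omega$ and $\delta\approx\ell_Q$ on $16Q$. There $L$ is a constant multiple of a uniformly elliptic operator, so the usual interior estimates [GT, Chapter 8] apply.

By Ahlfors regularity, a ball of radius $r\gtrsim2^k$ meets $O((r/2^k)^d)$ cubes of $\mathcal W_k$. Hence, for a boundary ball $B$ of radius $r$,
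$$\int_{B\cap\Omega\cap\{\delta<\rho\}}\delta^{d-n+\varepsilon}\lesssim r^d\rho^\varepsilon\qquad(\varepsilon>0,\ \rho\le r). \tag{2.1}$$
Suppose that $k\le j+C$, that the balls $B_\nu$ have radii $\approx2^j$, and that each $R\in\mathcal W_k$ meets boundedly many of them. The same count and Hölder's inequality give, for $1\le p\le\infty$,
$$\Big\|\Big(\sum_{R\in\mathcal W_k,\ R\cap B_\nu\ne\emptyset}a_R\Big)_\nu\Big\|_{\ell^p}\lesssim2^{(j-k)d/p'}\|a\|_{\ell^p(\mathcal W_k)}. \tag{2.2}$$

Define
$$[F]_Q=[F]_{Q,\beta}=\ell_Q\langle|F|^\beta\rangle_Q^{1/\beta},\qquad \|a\|_{\ell^p_s}=\big\|(\ell_Q^{d/p-s}a_Q)_{Q\in\mathcal W}\big\|_{\ell^p}.$$
A covering argument gives $\|F\|_{Y^p_s}\approx\|[F]\|_{\ell^p_s}$ for all real $s$ [BMP1, §2]. We use three consequences.

* For $p\ge1$, the spaces $\ell^p_s$ and $\ell^{p'}_{1-s}$ norm each other under the pairing $\sum a_Qb_Q\ell_Q^{d-1}$. Likewise $Y^{p,\beta}_s$ and $Y^{p',\beta'}_{1-s}$ norm each other under $\int\Phi\cdot\Psi\,w$, and test data suffice to compute the norms.
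* For $p<1$, put $\varsigma=s+d-d/p$. Then $\|a\|_{\ell^1_\varsigma}\le\|a\|_{\ell^p_s}$, with equality if $a$ is supported on one cube.
* For $p\ge1$, $\varepsilon<s$, $F\in Y^p_s$ and any ball $B$, (2.2) gives
$$\int_B|F|\,\delta^{-\varepsilon}w\le C_B\|F\|_{Y^p_s}\sum_{k\le C_B}2^{k(s-\varepsilon)}<\infty. \tag{2.3}$$

**Lemma 4.** *Let $\max(0,d+1-n)<\varepsilon\le1$, and let $B$ be a boundary ball of radius $r\le3\operatorname{diam}\Gamma$. If $v\in W^{1,1}_{\rm loc}(\mathbb R^n)$ vanishes outside $\Omega$ and $\operatorname{Tr}v=0$, then*
$$\langle|v|\rangle_B\lesssim r^{\varepsilon-d}\int_B|\nabla v|\,\delta^{-\varepsilon}w.$$

*Proof.* For $\sigma$-a.e. $\zeta\in B\cap\Gamma$, the point $\zeta$ is a Lebesgue point of $v$ with value $0$. The usual Riesz potential estimate gives
$$\langle|v|\rangle_B\lesssim\int_B|\nabla v(y)|\,|y-\zeta|^{1-n}dy\le\int_B|\nabla v(y)|\,\delta(y)^{d+1-n-\varepsilon}|y-\zeta|^{\varepsilon-d}dy.$$
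Average over $\zeta$, using $\sigma(B)\approx r^d$ and $\int_B|y-\zeta|^{\varepsilon-d}d\sigma(\zeta)\lesssim r^\varepsilon$. ∎

Fix a Lipschitz function $\chi:[0,\infty)\to[0,1]$ that is $0$ on $[0,1]$ and $1$ on $[2,\infty)$.

**Lemma 5.** *Let $1\le p\le\infty$ and $s>0$.*

*(i) For $u\in C_c^\infty(\Omega)$ we have $\int u^2\delta^{-2}w\lesssim\int|\nabla u|^2w$.*

*(ii) If $u\in X^p_s$, then $\operatorname{Tr}u=0$.*

*(iii) Assume that $d\le n-1$ or that $\Omega$ is weak local John. If $\nabla u\in Y^p_s$ and $\operatorname{Tr}u=0$, then $\|u/\delta\|_{Y^p_s}\lesssim\|\nabla u\|_{Y^p_s}$.*

*Proof.* Suppose that nonnegative sequences $a,b$ satisfy
$$a_Q\lesssim\sum_{R\cap CB_Q\ne\emptyset}(\ell_R/\ell_Q)^{d-\varepsilon}b_R. \tag{2.4}$$
By (2.2), the part of this sum that maps $\mathcal W_k$ to $\mathcal W_j$ has norm $\lesssim2^{-(j-k)(s-\varepsilon)}$ on $\ell^p_s$. It vanishes unless $k\le j+C$. By Young's inequality, $\|a\|_{\ell^p_s}\lesssim\|b\|_{\ell^p_s}$ whenever $s>\varepsilon$. Lemma 4 with $B=B_Q$ gives (2.4) for $a_Q=\langle|v|\rangle_Q$ and $b_R=[\nabla v]_{R,1}$.

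(i) Take $v=u^2$, $p=s=1$ and $\varepsilon<1$, which is possible because $d<n$. We obtain $\int u^2\delta^{-2}w\lesssim\int|u||\nabla u|\delta^{-1}w$. Now apply Cauchy–Schwarz.

(ii) Let $0<\varepsilon<s$. For a boundary ball $B$ and small $\rho$,
$$\int_B\rho^{-n}\int_{B(\zeta,\rho)}|u|\,dy\,d\sigma(\zeta)\lesssim\rho^{d-n}\int_{2B\cap\{\delta<\rho\}}|u|\le\rho^\varepsilon\int_{2B}\frac{|u|}{\delta}\,\delta^{-\varepsilon}w.$$
The last integral is finite by (2.3). Summing over dyadic $\rho$ proves the claim.

(iii) By Poincaré's inequality, $[u/\delta]_Q\lesssim|\langle u\rangle_Q|+[\nabla u]_Q$. It therefore suffices to prove (2.4), with some $\varepsilon<s$, for $a_Q=|\langle u\rangle_Q|$ and $b_R=\ell_R\langle|\nabla u|\rangle_{8R}$.

Suppose that $d\le n-1$, and let $v=\min(|u|,M)$. By (2.3), $\nabla v$ is integrable on bounded subsets of $\Omega$. For each boundary ball $B$, dominated convergence gives
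$$\int_Bv\,|\nabla(\chi(\delta/\rho))|\lesssim\rho^{n-1-d}\int_{2B}\langle v\rangle_{B(\zeta,3\rho)}\,d\sigma(\zeta)\to0\qquad(\rho\to0).$$
Hence $\chi(\delta/\rho)v\to v$ in $W^{1,1}_{\rm loc}(\mathbb R^n)$. Apply Lemma 4 with small $\varepsilon>0$, and let $M\to\infty$.

If $\Omega$ is weak local John, we argue as in [BMP1, §3]. Let $\zeta\in E_{x_Q}$ be a point where the trace vanishes. Every Whitney cube $R$ touching the path from $\zeta$ to $x_Q$ satisfies $\operatorname{dist}(\zeta,R)\lesssim\ell_R\lesssim\ell_Q$. Along these cubes, $\langle u\rangle_R\to0$ as $\ell_R\to0$. For adjacent cubes, $|\langle u\rangle_R-\langle u\rangle_{R'}|\lesssim b_R$. Telescoping gives
$$a_Q\lesssim\sum_{\operatorname{dist}(\zeta,R)\lesssim\ell_R\lesssim\ell_Q}b_R.$$
Averaging over $\zeta\in E_{x_Q}$ gives (2.4) with $\varepsilon=0$. ∎

Fix $\xi_0\in\Gamma$ and let $\eta_i(x)=\chi(i\delta(x))\,(1-\chi(|x-\xi_0|/i))$. These cutoffs have compact support in $\Omega$, satisfy $|\nabla\eta_i|\lesssim1/\delta$, and eventually equal $1$ on each compact subset of $\Omega$. So $\eta_iu\to u$ in $W_0$ for every $u\in W_0$, and $C_c^\infty(\Omega)$ is dense in $W_0$. By Lemma 5(i), $\|\nabla u\|_{L^2(w)}$ is an equivalent norm on $W_0$.

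Put $\mathcal E(u,v)=\int_\Omega A\nabla u\cdot\nabla v$. For $\Phi\in L^2(w)$, the Lax–Milgram lemma gives unique $u_\Phi,u^*_\Phi\in W_0$ with
$$\mathcal E(u_\Phi,\varphi)=\mathcal E(\varphi,u_\Phi^*)=\int\Phi\cdot\widetilde\nabla\varphi\,w\qquad(\varphi\in W_0).$$
In particular,
$$\int\widetilde\nabla u_\Phi\cdot\Psi\,w=\int\Phi\cdot\widetilde\nabla u_\Psi^*\,w. \tag{2.5}$$
Since $W_0$ is $X^2_{1/2}$ with $\beta=2$, its elements have trace zero.

## 3. Boundary estimates and elliptic measure

**Lemma 6.** *Let $E\subset V\subset\mathbb R^n$, with $E$ closed and $V$ open. Let $u\in W_0$, and let $v\ge0$ satisfy $\nabla v\in L^2(w)$. If $L(u-v)=0$ in $\Omega\setminus E$ and $u\le v$ in $(\Omega\cap V)\setminus E$, then $u\le v$ in $\Omega\setminus E$.*

*Proof.* The function $\varphi=(u-v)_+1_{\Omega\setminus E}$ vanishes on $V$ and satisfies $\varphi\le|u|$, so it lies in $W_0$. Test the equation with $\eta_i\varphi$ and let $i\to\infty$. This gives $\mathcal E(\varphi,\varphi)=0$, so $\varphi=0$. ∎

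The next lemma is the step that removes the connectivity assumptions. Its proof needs no Poincaré inequality for the measure $w\,dx$ across $\Gamma$.

**Lemma 7.** *Let $B=B(\xi,r)$ be a boundary ball. Let $u\ge0$ be a bounded subsolution of $L$ in $B\cap\Omega$ with $\int_B|\widetilde\nabla u|^2w<\infty$. Then:*

*(i) $\int_{B/2}|\nabla u|^2w\lesssim r^{d-1}\sup_Bu^2$.*

*(ii) $\sup_{B/2}u^\tau\le C_\tau r^{-d-1}\int_Bu^\tau w$ for $0<\tau\le2$.*

*(iii) $u(x)\lesssim(|x-\xi|/r)^\alpha\sup_Bu$ for $x\in B\cap\Omega$, where $\alpha>0$ depends only on $n,d,\lambda,\Lambda$ and the Ahlfors constant.*

*Proof.* Rescale so that $r=1$. For a Lipschitz cutoff $\eta$ supported in $B$ and $m\ge1$, we have $\eta^2u^{2m-1}\in W_0$. Testing with this function gives
$$\int\eta^2|\nabla u^m|^2w\le Cm^2\int|\nabla\eta|^2u^{2m}w. \tag{3.1}$$
Together with (2.1), this proves (i).

Put $\kappa=1+2/n$. Let $v\in W_0$ vanish outside $B$, and let $e_Q=\int_Q|\widetilde\nabla v|^2w$. For $Q$ meeting $B$, the Sobolev inequality on $Q$ gives
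$$\int_Q|v|^{2\kappa}w\lesssim\ell_Q^{d+1}(\ell_Q^{1-d}e_Q)^\kappa=\ell_Q^{2(n+1-d)/n}e_Q^\kappa\le e_Q^\kappa.$$
Summing and using Lemma 5(i), we get $\big(\int|v|^{2\kappa}w\big)^{1/\kappa}\lesssim\int|\nabla v|^2w$. Moser's iteration, and the standard argument that lowers the exponent from $2$ to $\tau$, use only this inequality and (3.1); see [HL, proof of Theorem 4.1]. This proves (ii).

For (iii), write $B_t=B(\xi,t)$. By rescaling and iteration it suffices to show the following: if $B=B_4$ and $u\le1$, then $u\le1-c$ on $B_1$. If $\operatorname{diam}\Gamma<4$, then $\Omega\subset B_4$ and $u\in W_0$, so $u=0$. Assume therefore that $\operatorname{diam}\Gamma\ge4$.

For $M\ge1$ let
$$\psi(t)=-\frac1M\log\big(1-(1-e^{-M})t\big),\qquad v=\psi(u).$$
Then $\psi(0)=0$, $\psi(1)=1$, $\psi'>0$ and $\psi''=M(\psi')^2$. So $0\le v\le1$, and $v$ satisfies the hypotheses of the lemma.

Let $\eta$ be a cutoff equal to $1$ on $B_2$ and supported in $B_3$. Test the inequality for $u$ with the nonnegative function $\eta^2(\psi'(u)-\psi'(0))\in W_0$. This gives
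$$M\int\eta^2|\nabla v|^2w\lesssim\int\eta|\nabla\eta||\nabla v|\,w.$$
Hence $\|\eta\nabla v\|_{L^2(w)}\lesssim1/M$. By Lemma 5(i), also $\|\eta v/\delta\|_{L^2(w)}\lesssim1$.

For $\varphi\in C_c^\infty(\Omega)$, Lemma 4 applied to $\varphi^2$ with $\varepsilon=1$ gives
$$\int_{B_2}\varphi^2\,dx\lesssim\|\varphi/\delta\|_{L^2(B_2,w)}\,\|\nabla\varphi\|_{L^2(B_2,w)}.$$
By density this holds for $\varphi=\eta v$. So $\int_{B_2}v^2dx\lesssim1/M$.

Splitting $B_2$ at $\delta=\rho$ and using (2.1), we get $\int_{B_2}v^2w\lesssim\rho+C_\rho/M$. Choose $\rho$ small and then $M$ large. By (ii), $v\le1/2$ on $B_1$. Thus $u\le\psi^{-1}(1/2)<1$ there. ∎

**Elliptic measure.** Let $f$ be Lipschitz with compact support in $\mathbb R^n$. Put $U_f=f-v$, where $v\in W_0$ satisfies $\mathcal E(v,\varphi)=\mathcal E(f,\varphi)$ for all $\varphi\in W_0$. Then $LU_f=0$.

Suppose that $M\ge0$ and $f\le M$ on $\Gamma$. Then $(f-M)_+$ is $O(\delta)$ and has bounded support. Since $(U_f-M)_+\le(f-M)_++|v|$, we have $(U_f-M)_+\in W_0$. Testing with this function gives $U_f\le M$. By the Riesz representation theorem, $U_f(x)=\int f\,d\omega^x$ for a positive measure $\omega^x$ on $\Gamma$ of mass at most $1$.

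For a boundary ball $B=B(\xi,r)$, choose $f_B$ with $1_B\le f_B\le1_{2B}$ and $|\nabla f_B|\le1/r$. Put $U_B=U_{f_B}$. Lemma 7(iii) gives $1-U_B(x)\lesssim(|x-\xi|/r)^\alpha$. It follows that $\omega^x$ is a probability measure and that $U_f$ attains the boundary values $f$ continuously. So $\omega^x$ is the usual elliptic measure.

It also follows that there is a constant $K\ge3$ such that, with $\widehat B=2KB$,
$$\omega^x(\widehat B)\ge U_{KB}(x)\ge\tfrac12\qquad(x\in3B\cap\Omega). \tag{3.2}$$
Now let $E\subset V\subset3B$ be as in Lemma 6. Suppose that $u\in W_0$, that $Lu=0$ in $\Omega\setminus E$, and that $|u|\le m$ in $V\setminus E$. Lemma 6 with $v=2mU_{KB}$ gives
$$|u(x)|\le2m\,\omega^x(\widehat B)\qquad(x\in\Omega\setminus E). \tag{3.3}$$

## 4. The Green matrix

For $R\in\mathcal W$, let $F_R=\ell_R^{d-1-n}\delta w^{-1}1_R\approx\ell_R^{-1}1_R$. Put $g_R=u_{(0,F_R)}$ and $g_R^*=u^*_{(0,F_R)}$. Thus
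$$\mathcal E(g_R,\varphi)=\mathcal E(\varphi,g_R^*)=\ell_R^{d-1}\langle\varphi\rangle_R\qquad(\varphi\in W_0).$$
Testing with negative parts shows that $g_R,g_R^*\ge0$. Define
$$G(Q,R)=\langle g_R\rangle_Q,\qquad G^*(Q,R)=\langle g_R^*\rangle_Q,\qquad(Gh)_Q=\sum_RG(Q,R)h_R.$$
Evaluating $\mathcal E(g_R,g_Q^*)$ in two ways gives
$$\ell_Q^{d-1}G(Q,R)=\ell_R^{d-1}G^*(R,Q). \tag{4.1}$$
So, for $p\ge1$, $G$ is bounded on $\ell^p_s$ if and only if $G^*$ is bounded on $\ell^{p'}_{1-s}$.

Write $Q\sim R$ if $8Q\cap8R\ne\emptyset$. In that case $\ell_Q\approx\ell_R$.

**Lemma 8.** *The following statements hold, as do their analogues for $L^*$.*

*(i) $g_R\approx G(Q,R)$ on $4Q$. If $Q\sim R$, then $G(Q,R)\approx1$.*

*(ii) $g_R(x)\lesssim\omega^x(\widehat B_R)$ for all $x\in\Omega$.*

*(iii) If $B$ is a boundary ball of radius $r$, $Q\cap8B=\emptyset$ and $x\in Q$, then*
$$\omega^x(B)\lesssim(r/\ell_Q)^{d-1}\sup_{4B}g_Q^*\lesssim\sum_{R\cap8B\ne\emptyset}(\ell_R/r)^2G(Q,R).$$

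*(iv) For test data $\Phi$, we have $[\widetilde\nabla u_\Phi]_Q\lesssim\sum_RG(Q,R)[\Phi]_R$.*

*Proof.* If $\Phi$ is supported in $R$, the energy estimate gives $\int|\widetilde\nabla u_\Phi|^2w\lesssim\ell_R^{d-1}[\Phi]_{R,2}^2$. Hence
$$\big\langle u_\Phi^2+\ell_Q^2|\nabla u_\Phi|^2\big\rangle_{8Q}\lesssim[\Phi]^2_{R,2}\qquad(Q\sim R). \tag{4.2}$$

(i) If $Q\not\sim R$, apply Harnack's inequality in $8Q$. If $Q\sim R$, then (4.2) and local boundedness give $g_R\lesssim1$ on $4Q$. For the lower bound, test with a bump function equal to $1$ on $R$ and supported in $2R$. This gives $\mathcal E(g_R,g_R)\gtrsim\ell_R^{d-1}$, that is, $\langle g_R\rangle_R\gtrsim1$. The weak Harnack inequality, applied in $16R$ and then in $16Q$, gives $g_R\gtrsim1$ on $4Q$.

(ii) On $4R$ use (i) and (3.2). Elsewhere use (3.3), with $E=\overline{2R}$ and $V=\operatorname{int}4R$.

(iii) Write $U_B=f_B-v$ with $v\in W_0$. Since $f_B=0$ on $Q$, Harnack's inequality gives
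$$\omega^x(B)\lesssim\langle U_B\rangle_Q=-\ell_Q^{1-d}\mathcal E(v,g_Q^*)=-\ell_Q^{1-d}\mathcal E(f_B,g_Q^*).$$
By (ii), $g_Q^*$ is bounded, and $L^*g_Q^*=0$ in $8B\cap\Omega$. Cauchy–Schwarz, (2.1) and Lemma 7(i) give $|\mathcal E(f_B,g_Q^*)|\lesssim r^{d-1}\sup_{4B}g_Q^*$. By Lemma 7(ii) with $\tau=1$,
$$\sup_{4B}g_Q^*\lesssim r^{-d-1}\sum_{R\cap8B\ne\emptyset}\ell_R^{d+1}G^*(R,Q).$$
Now use (4.1).

(iv) By linearity we may assume that $\Phi$ is supported in one cube $R$ and that $[\Phi]_R=1$.

First let $\beta\ge2$. If $Q\sim R$, the claim follows from (4.2), Meyers's estimate and Poincaré's inequality. To apply Meyers's estimate, write $wF/\delta$ on $8Q$ as the $x_1$-derivative of its primitive in $x_1$.

Next, (4.2) and local boundedness give $|u_\Phi|\lesssim1\approx g_R$ on $4R\setminus2R$. By Lemma 6, $|u_\Phi|\lesssim g_R$ outside $\overline{2R}$. If $Q\not\sim R$, it follows that $|u_\Phi|\lesssim G(Q,R)$ on $4Q$. The Caccioppoli and Meyers estimates then give the claim.

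Now let $\beta<2$, so that $2<\beta'<p^+_{L^*}$. Let $\Psi$ be bounded and supported in $Q$. By (2.5), the previous case for $L^*$, and (4.1),
$$\Big|\int\widetilde\nabla u_\Phi\cdot\Psi\,w\Big|\lesssim\ell_R^{d-1}G^*(R,Q)[\Psi]_{Q,\beta'}=\ell_Q^{d-1}G(Q,R)[\Psi]_{Q,\beta'}.$$
Take the supremum over $\Psi$. ∎

The balls $\widehat B_Q$, $Q\in\mathcal W_j$, have bounded overlap. So Lemma 8(ii) for $L^*$ gives $\sum_{Q\in\mathcal W_j}G^*(R,Q)\lesssim1$. By (4.1),
$$\sum_{Q\in\mathcal W_j}G(Q,R)\lesssim(\ell_R/2^j)^{d-1}. \tag{4.3}$$
Combine this with Lemma 8(iii) and the bound $\sum_{R\cap8B\ne\emptyset}\ell_R^{d+1}\lesssim r^{d+1}$. For a boundary ball $B$ of radius $r$, we obtain
$$\sum_{Q\in\mathcal W_j,\ Q\cap8B=\emptyset}\omega^{x_Q}(B)\lesssim(r/2^j)^{d-1}. \tag{4.4}$$

**Lemma 9.** *Let $0<p\le\infty$ and $s\in\mathbb R$. The estimate in Theorem 1(c) holds if and only if $G$ is bounded on $\ell^p_s$. In that case, for every $\Phi\in Y^p_s$, equation (1.4) has a solution with $\|\widetilde\nabla u\|_{Y^p_s}\lesssim\|\Phi\|_{Y^p_s}$, which equals $u_\Phi$ if $\Phi\in L^2(w)$.*

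*Proof.* Let $h\ge0$ be finitely supported, and let $\Phi=(0,\sum h_RF_R)$. Then $[\Phi]\approx h$ and $[\widetilde\nabla u_\Phi]\gtrsim Gh$. So the estimate implies that $G$ is bounded. The converse follows from Lemma 8(iv).

Given $\Phi\in Y^p_s$, let $\Phi_i=\eta_i\Phi\,1_{\{|\Phi|\le i\}}$. Each sum $(G[\Phi])_Q$ is finite, so $(G[\Phi-\Phi_i])_Q\to0$ by dominated convergence. By Lemma 8(iv), the functions $u_{\Phi_i}$ converge in $W^{1,\beta}_{\rm loc}$ to a solution $u$ with $[\widetilde\nabla u]\lesssim G[\Phi]$. If $\Phi\in L^2(w)$, they also converge to $u_\Phi$ in $W_0$. ∎

## 5. Boundedness of the Green matrix

**Proposition 10.** *Let $0<p\le\infty$ and $0<s<1$. Then $G$ is bounded on $\ell^p_s$ if and only if $(s,p)\in\mathcal R(L)$.*

For $1\le p\le\infty$, call $\gamma\ge0$ *$p$-admissible* if
$$\big\|(\omega^x(I))_{I\in\mathbb D_k}\big\|_{\ell^{p'}}\lesssim(2^k/\delta(x))^\gamma\qquad(x\in\Omega,\ k\in\mathbb Z).$$
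This inequality is automatic when $2^k\gtrsim\delta(x)$, and $\gamma=0$ is always admissible. If $2^k\le\delta(x)$, then by (3.2) at least half the mass of $\omega^x$ lies in $O((\delta(x)/2^k)^d)$ cubes of $\mathbb D_k$. By Hölder's inequality, every admissible $\gamma$ is therefore at most $d/p$.

The supremum of the admissible exponents is thus
$$\gamma_p(L)=D_{p'}(L)/p\in[0,d/p].$$
For $p\ge1$, condition (1.3) reads
$$d/p-\gamma_p(L)<s<1-d/p'+\gamma_{p'}(L^*). \tag{5.1}$$

### Localization

The Carleson estimate and the comparison principle can fail in our setting. The following lemma replaces them.

**Lemma 11.** *Let $\gamma$ be $p$-admissible, and let $B$ be a boundary ball of radius $r$. Let $u=\sum h_Rg_R$, where $h_R\ge0$ and the sum is over cubes $R\in\mathcal W_k$ contained in $B$. Then*
$$u(x)\lesssim\|h\|_{\ell^p}(2^k/\delta(x))^\gamma\qquad(x\in\Omega), \tag{5.2}$$
$$u(x)\lesssim\|h\|_{\ell^p}(2^k/r)^\gamma\,\omega^x(\widehat B)\qquad(x\in\Omega\setminus3B). \tag{5.3}$$

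*Proof.* Each ball $\widehat B_R$ meets boundedly many cubes of $\mathbb D_k$, and conversely. So (5.2) follows from Lemma 8(ii) and Hölder's inequality.

Put $m=\|h\|_{\ell^p}(2^k/r)^\gamma$. We claim that $u(x)\lesssim m$ for $x\in\Omega\setminus2B$. If $\delta(x)\ge r/4$, this follows from (5.2).

Otherwise let $B'$ be the ball of radius $r/2$ centered at a point of $\Gamma$ nearest to $x$. Then $x\in B'/2$ and $B'\cap B=\emptyset$. Choose $\tau\in(0,1]$ with $\tau\gamma<1$. By Lemma 7(ii), (5.2) and (2.1),
$$u(x)^\tau\lesssim m^\tau r^{-d-1}\int_{B'\cap\Omega}(r/\delta)^{\tau\gamma}w\lesssim m^\tau.$$
This proves the claim. Now apply (3.3) with $E=\overline{2B}$ and $V=3B$. ∎

### Sufficiency for $p\ge1$

Let $G_{jk}$ be the block of $G$ with $Q\in\mathcal W_j$ and $R\in\mathcal W_k$. We show that if $\gamma$ is $p$-admissible, then
$$\|G_{jk}\|_{\ell^p\to\ell^p}\lesssim2^{-(j-k)\gamma}\qquad(j\ge k). \tag{5.4}$$

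Let $h\ge0$ be supported on $\mathcal W_k$. Consider the cubes $J\in\mathbb D_j$ that contain a cube of $\mathcal W_k$. Each lies in a boundary ball $B_J$ of radius $50\sqrt n\,2^j$. Let $h^J$ be the restriction of $h$ to the cubes contained in $J$. For $Q\in\mathcal W_j$,
$$(Gh^J)_Q\lesssim2^{-(j-k)\gamma}\,\|h^J\|_{\ell^p}\,\omega^{x_Q}(\widehat B_J).$$
In view of Lemma 8(i), this follows from (5.3) if $x_Q\notin3B_J$, and from (5.2) and (3.2) otherwise.

The matrix $\big(\omega^{x_Q}(\widehat B_J)\big)_{Q,J}$ has bounded row sums, because the balls $\widehat B_J$ have bounded overlap. It has bounded column sums by (4.4), since only boundedly many $Q\in\mathcal W_j$ meet $8\widehat B_J$. By Schur's test it is bounded on $\ell^p$. Summing over $J$ proves (5.4).

Let $\gamma^*$ be $p'$-admissible for $L^*$. By (4.1) and (5.4) for $L^*$,
$$\|G_{jk}\|_{\ell^p\to\ell^p}\lesssim2^{(k-j)(d-1-\gamma^*)}\qquad(j\le k).$$
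The norm of $G_{jk}$ on $\ell^p_s$ is $2^{(j-k)(d/p-s)}$ times its norm on $\ell^p$. It is therefore at most a constant times
$$2^{-(j-k)(s-d/p+\gamma)}\quad(j\ge k),\qquad 2^{-(k-j)(1-s-d/p'+\gamma^*)}\quad(j\le k).$$
Under (5.1) we can choose $\gamma$ and $\gamma^*$ so that both bounds decay geometrically in $|j-k|$. By Young's inequality, $G$ is bounded on $\ell^p_s$.

### Sufficiency for $p<1$

By the $p$-triangle inequality, it suffices to prove
$$\sum_QG(Q,R)^p\ell_Q^{d-ps}\lesssim\ell_R^{d-ps}. \tag{5.5}$$
Choose a $1$-admissible $\gamma>d/p-s$. For $\rho=2^i\ell_R$ with $i\ge0$, let
$$\mathcal A_{j,\rho}=\{Q\in\mathcal W_j:\ \rho\le\ell_R+\operatorname{dist}(Q,\xi_R)<2\rho\}.$$
This family is empty unless $2^j\le\rho$, and it has $O((\rho/2^j)^d)$ members. We claim that
$$\sum_{Q\in\mathcal A_{j,\rho}}G(Q,R)\lesssim(\ell_R/\rho)^\gamma(\rho/2^j)^{d-1}.$$
For bounded $i$, this follows from (4.3). For large $i$, take $B=B(\xi_R,c\rho)$ with $c$ a small constant. Then $R\subset B$, and the cubes of $\mathcal A_{j,\rho}$ miss $8\widehat B$. Apply (5.3) to $g_R$, and then apply (4.4) to $\widehat B$.

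Hölder's inequality now gives
$$\sum_{Q\in\mathcal A_{j,\rho}}G(Q,R)^p\ell_Q^{d-ps}\lesssim(\ell_R/\rho)^{\gamma p}\rho^{d-ps}(2^j/\rho)^{p(1-s)}.$$
Sum over $j$, using $s<1$. Then sum over $i$, using $\gamma p>d-ps$. This proves (5.5).

### Necessity

*Step 1. Let $1\le p\le\infty$ and $s\in\mathbb R$. If $G$ is bounded on $\ell^p_s$, then it is bounded on $\ell^p_{s-\varepsilon}$ for some $\varepsilon>0$.*

Let $\Phi=(H,F)$ be test data and $u=u_\Phi$. For $0<\varepsilon<1$, put $m=\min(\delta^\varepsilon,N)$. Then $|\nabla m|\le\varepsilon m/\delta$, so multiplication by $m$ preserves $W_0$. The product rule shows that $mu=u_{\Phi'}$, where
$$\Phi'=\big(mH+w^{-1}uA\nabla m,\ \ mF+\delta\,(H-w^{-1}A\nabla u)\cdot\nabla m\big)\in L^2(w).$$
We have
$$|\Phi'|\lesssim m|\Phi|+\varepsilon m|\widetilde\nabla u|,\qquad|\widetilde\nabla(mu)-m\widetilde\nabla u|\le\varepsilon m|\widetilde\nabla u|.$$
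Lemma 9 therefore gives
$$\|m\widetilde\nabla u\|_{Y^p_s}\le C\|m\Phi\|_{Y^p_s}+C\varepsilon\|m\widetilde\nabla u\|_{Y^p_s},$$
with $C$ independent of $\varepsilon$ and $N$. The left side is finite, by Lemma 9 and because $m\le N$. For small $\varepsilon$ we absorb the last term and let $N\to\infty$. The result is the estimate of Theorem 1(c) with $s-\varepsilon$ in place of $s$. Apply Lemma 9 again.

*Step 2. Let $1\le p\le\infty$ and $t<2$. If $G$ is bounded on $\ell^p_t$, then $\gamma_p(L)\ge d/p-t$.*

Put $\gamma=d/p-t$. We may assume that $\gamma>0$. Restricting $G$ to one row gives
$$\|G(Q,\cdot)\|_{\ell^{p'}(\mathcal W_i)}\lesssim(2^i/\ell_Q)^\gamma.$$
Let $x\in Q$ and $2^k\le\ell_Q$. Each $I\in\mathbb D_k$ that meets $\Gamma$ lies in a boundary ball $B_I$ of radius $2\sqrt n\,2^k$, and $8B_I\cap Q=\emptyset$. By Lemma 8(iii), and (2.2) with exponent $p'$,
$$\big\|(\omega^x(I))_I\big\|_{\ell^{p'}}\lesssim\sum_{i\le k+C}2^{2(i-k)}\,2^{(k-i)d/p}\Big(\frac{2^i}{\ell_Q}\Big)^\gamma=\Big(\frac{2^k}{\ell_Q}\Big)^\gamma\sum_{i\le k+C}2^{(i-k)(2-t)}.$$
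The series converges, so $\gamma$ is $p$-admissible.

*Conclusion.* Suppose that $G$ is bounded on $\ell^p_s$, with $0<s<1$. If $p\ge1$, Steps 1 and 2 give the first strict inequality in (5.1). Applied to $G^*$ on $\ell^{p'}_{1-s}$, they give the second.

If $p<1$, testing on sequences supported on one cube shows that $G$ is bounded on $\ell^1_\varsigma$. Steps 1 and 2 give $\varsigma>d-D_\infty(L)$, that is, $s>d/p-D_\infty(L)$. This proves Proposition 10. ∎

## 6. Proofs of the main results

We use two immediate properties of (1.3).

* For $p\ge1$, we have $(s,p)\in\mathcal R(L)$ if and only if $(1-s,p')\in\mathcal R(L^*)$.
* For $p<1$ and $s<1$, we have $(s,p)\in\mathcal R(L)$ if and only if $(\varsigma,1)\in\mathcal R(L)$.

**Proof of Theorem 1.** Clearly (b) implies (c). By Lemma 9 and Proposition 10, (a) and (c) are equivalent, and they imply all of (b) except uniqueness.

Assume (a), and let $u\in X^p_s$ satisfy $Lu=0$. Since $X^p_s\subset X^1_\varsigma$ for $p<1$, we may assume that $p\ge1$. Let $\Psi$ be test data and $z=u^*_\Psi$. By (c) for $L^*$, we have $\widetilde\nabla z\in Y^{p',\beta'}_{1-s}$. Hence $\int|\widetilde\nabla u||\widetilde\nabla z|\,w<\infty$.

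By mollification, $\eta_iz$ is a valid test function for $u$, and $\eta_iu$ is a valid test function for $z$. Thus
$$\mathcal E(u,\eta_iz)=0,\qquad\mathcal E(\eta_iu,z)=\int\Psi\cdot\widetilde\nabla(\eta_iu)\,w.$$
Since $|\nabla\eta_i|\lesssim1/\delta$, both left sides tend to $\mathcal E(u,z)$ by dominated convergence. So $\int\Psi\cdot\widetilde\nabla u\,w=0$ for all test data $\Psi$, and $u=0$. ∎

**Proof of Theorem 2.** Assume (a). The solution given by Theorem 1 has trace zero, by Lemma 5(ii) applied in $X^p_s$, or in $X^1_\varsigma$ if $p<1$. By Lemma 5(iii), every solution of (1.1) lies in that same space. So uniqueness follows from Theorem 1. This proves (b′), which clearly implies (c′).

Assume (c′) with $p\ge1$. Energy solutions have trace zero, so Lemma 5(iii) gives $\|\widetilde\nabla u_{(H,0)}\|_{Y^p_s}\lesssim\|H\|_{Y^p_s}$. By (2.5) and duality,
$$\|\nabla u^*_\Psi\|_{Y^{p',\beta'}_{1-s}}\lesssim\|\Psi\|_{Y^{p',\beta'}_{1-s}}$$
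for all $\mathbb R^{n+1}$-valued test data $\Psi$. By Lemma 5(iii) again, we may replace $\nabla$ by $\widetilde\nabla$ on the left. Theorem 1 for $L^*$ gives $(1-s,p')\in\mathcal R(L^*)$, which is (a).

Finally assume (c′) with $p<1$. For $H$ supported in one Whitney cube, it implies the same estimate in $Y^1_\varsigma$. By the triangle inequality, (c′) holds for $(\varsigma,1)$. Since $0<\varsigma<1$, the previous case applies. ∎

**Proof of Corollary 3.** (i) Let $x\in Q$, and let $B$ be a boundary ball of radius $r\le\ell_Q$. Since $g_Q^*\lesssim1$, the boundary Hölder estimate for $L^*$ gives $\sup_{4B}g_Q^*\lesssim(r/\ell_Q)^{\alpha^*}$. By Lemma 8(iii),
$$\omega^x(B)\lesssim(r/\ell_Q)^{d-1+\alpha^*}.$$
So $\max(0,d-1+\alpha^*)\le D_\infty(L)\le d$, and similarly for $L^*$. These are the stated bounds on $\mathfrak a^*$ and $\mathfrak a$.

A probability vector $a$ satisfies $\|a\|_{\ell^q}\le\|a\|_{\ell^\infty}^{1/q'}$. Hence $D_q\ge D_\infty$, and (1.2) implies (1.3).

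(ii) The hypothesis is that $\|NU_f\|_{L^q(\sigma)}\lesssim\|f\|_{L^q(\sigma)}$, where $N$ is the nontangential maximal function. It implies $|U_f(x)|\lesssim\delta(x)^{-d/q}\|f\|_{L^q(\sigma)}$. Take a finite sum $f=\sum a_If_{B_I}$, with $a_I\ge0$ and $B_I$ as in Step 2. Then
$$\sum a_I\omega^x(I)\le U_f(x)\lesssim(2^k/\delta(x))^{d/q}\|a\|_{\ell^q}.$$
Thus $\gamma_q(L)=d/q$, that is, $D_{q'}(L)=d$. Also $D_\infty(L)=\gamma_1(L)\ge\gamma_q(L)=d/q$.

By Hölder's inequality, $\gamma_p(L)$ is concave in $1/p$. So the lower endpoint in (5.1) is convex in $1/p$. It vanishes at $1/p=0$ and $1/p=1/q$, and it equals $1-\mathfrak a^*$ at $p=1$. It therefore lies below the piecewise linear interpolation of these three values, which is the left side of the polygon in [BMP1, Theorem 1.17]. The right side is handled by the same argument for $L^*$. ∎

## 7. Two examples

### Example A: a range with curved sides

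We use the construction of Caffarelli, Fabes and Kenig [CFK]. Let $\Omega$ be the upper half-plane, so that $d=1$. Let $\mathbf v=(a,1-2a,a)$, where $0<a<1/2$ and $a\ne1/3$.

Let $\mu$ be the measure on $\mathbb R$ that gives mass $1$ to each interval $[j,j+1)$, $j\in\mathbb Z$, and divides the mass of each triadic interval of length at most $1$ among its thirds in the proportions $\mathbf v$. Adjacent triadic intervals of equal length have comparable mass, so $\mu$ is doubling.

Hence $h(t)=\int_0^td\mu$ is quasisymmetric. Its Beurling–Ahlfors extension $\Psi$ is a quasiconformal, and so quasisymmetric, map of the plane that preserves $\Omega$ [BA]. Put
$$A=(\det D\Psi)(D\Psi)^{-1}(D\Psi)^{-T}.$$
This matrix is symmetric and uniformly elliptic. The solutions of $Lu=0$ are the harmonic functions composed with $\Psi$. Therefore
$$d\omega^x(t)=\frac{\operatorname{Im}\Psi(x)}{\pi|\Psi(x)-h(t)|^2}\,d\mu(t).$$
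Let $J_x=[x_1-x_2,x_1+x_2]$. By quasisymmetry, this density is $\approx1/\mu(J_x)$ on $J_x$, and it is $\lesssim1/\mu(2^iJ_x)$ on $2^iJ_x\setminus2^{i-1}J_x$.

For $1<q\le\infty$, put $\theta_q=-\log_3\|\mathbf v\|_q\in(0,1/q')$. For every interval $J$ and $2^k\le|J|$,
$$\big\|(\mu(I\cap J)/\mu(J))_{I\in\mathbb D_k}\big\|_{\ell^q}\lesssim(2^k/|J|)^{\theta_q},$$
and the two sides are comparable when $J=[0,1]$. Indeed, each triadic subdivision multiplies the $\ell^q$ norm by $\|\mathbf v\|_q$ below unit scale, and by $3^{-1/q'}\le\|\mathbf v\|_q$ above it. Doubling transfers this to arbitrary $J$ and to the dyadic grid.

Summing over the intervals $2^iJ_x$ shows that $\theta_{p'}$ is $p$-admissible. Taking $J_x=[0,1]$ shows that no larger exponent is. So for $1\le p\le\infty$ the exact range is
$$\log_3\|\mathbf v\|_{p'}<s-\frac1p<-\log_3\|\mathbf v\|_p.$$

For instance, take $a=1/6$ and $p=2$. The range is $|s-\frac12|<\frac12\log_32\approx0.315$. The largest pentagon (1.2) inside $\mathcal R(L)$ has $\mathfrak a=\mathfrak a^*=\log_3\frac32$, and it gives only $|s-\frac12|<\frac12\log_3\frac32\approx0.185$. Moreover $D_q(L)<1$ for every $q>1$. So no $L^q$ Dirichlet problem is solvable, and [BMP1, Theorem 1.17] does not apply.

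### Example B: failure of uniqueness in (1.1) when $d>n-1$

Let $n-1<d<n$ and $P=\{x_n=0,\ x_1\le0\}$. Tile the quarter-space $\{x_1<0,\ x_n<0\}$ by the dyadic cubes $S$ with $\operatorname{dist}(S,P)=\ell_S$. In each cube $\frac12S$, place a copy $K_S$, scaled to that cube, of the corner Cantor set with $2^n$ pieces of ratio $2^{-n/d}$. Put
$$\Gamma=P\cup\bigcup_SK_S,\qquad\Omega=\mathbb R^n\setminus\Gamma.$$

A ball of radius $r$ centered on $P$ meets $O(2^{i(n-1)})$ cubes $S$ of side about $2^{-i}r$, and it contains one of side comparable to $r$. Since $d>n-1$, it follows that $\Gamma$ is $d$-Ahlfors regular and that $\sigma(P)=0$. The set $\Omega$ is open and connected, and $\partial\Omega=\Gamma$.

Let $\varphi\in C_c^\infty(\{x_1<0\})$ equal $1$ near a point of $P$, and put $f=\varphi\,1_{\{x_n>0\}}$. Then $f$ is smooth in $\Omega$ and $\nabla f\in L^2(w)$. Also $\operatorname{Tr}f=0$, because $f$ vanishes near each point of $\Gamma\setminus P$. On the support of $f$ we have $\delta=x_n$, and $x_n^{d-1-n}$ is not integrable at $0$. So $f\notin W_0$.

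Choose $v\in W_0$ with $Lv=Lf$. Then $u=f-v$ is a nonzero solution of (1.1) with $H=0$, $p=\beta=2$ and $s=1/2$. But $(1/2,2)\in\mathcal R(L)$ by Corollary 3. So the geometric hypothesis of Theorem 2 cannot be omitted when $d>n-1$.

## References

[Ag] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Princeton University Press, 1982.

[BA] A. Beurling, L. Ahlfors, The boundary correspondence under quasiconformal mappings, *Acta Math.* 96 (1956).

[BM] A. Barton, S. Mayboroda, Layer potentials and boundary-value problems for second order elliptic operators with data in Besov spaces, *Mem. Amer. Math. Soc.* 243 (2016).

[BMP1] A. Barton, S. Mayboroda, A. Pacati, The Poisson problem in domains with Ahlfors regular boundary, arXiv:2603.22067.

[BMP2] A. Barton, S. Mayboroda, A. Pacati, The Dirichlet problem with boundary data of fractional smoothness in domains with Ahlfors regular boundary, arXiv:2610.07225.

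[CFK] L. Caffarelli, E. Fabes, C. Kenig, Completely singular elliptic-harmonic measures, *Indiana Univ. Math. J.* 30 (1981).

[CFMS] L. Caffarelli, E. Fabes, S. Mortola, S. Salsa, Boundary behavior of nonnegative solutions of elliptic operators in divergence form, *Indiana Univ. Math. J.* 30 (1981).

[DFM] G. David, J. Feneuil, S. Mayboroda, Elliptic theory for sets with higher co-dimensional boundaries, *Mem. Amer. Math. Soc.* 274 (2021).

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[Ha] T. Hara, Weighted and nonlocal Poisson equations on domains with capacity density conditions, arXiv:2610.32070.

[HL] Q. Han, F. Lin, *Elliptic Partial Differential Equations*, 2nd ed., Courant Lecture Notes, 2011.

[JK] D. Jerison, C. Kenig, The inhomogeneous Dirichlet problem in Lipschitz domains, *J. Funct. Anal.* 130 (1995).

[Le] J. Lehrbäck, Weighted Hardy inequalities beyond Lipschitz domains, *Proc. Amer. Math. Soc.* 142 (2014).

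[Ma] L. Mandô, Solvability of the Poisson-Dirichlet problem in domains with boundaries of mixed dimension, arXiv:2608.03373.

[MPT] M. Mourgoglou, B. Poggi, X. Tolsa, Solvability of the Poisson-Dirichlet problem with interior data in $L^{p'}$-Carleson spaces and its applications to the $L^p$-regularity problem, arXiv:2207.10554.

[Se] J. Seo, Weighted Sobolev space theory for Poisson's equation in non-smooth domains, arXiv:2403.18865.

[Sh] Z. Shen, Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators, *Ann. Inst. Fourier* 55 (2005).
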